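# A short construction of multi-bubble solutions of the energy-critical wave equation in dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu, Jendrej and Zhao constructed solutions of the focusing cubic wave equation on $\mathbb R^4$ that concentrate, in infinite time, one ground state at each point of a finite symmetry orbit. We give a short proof of their theorem, entirely in the energy space and with no corrected ansatz. Conservation of energy bounds the concentration rate from above, and one virial inequality bounds it from below. The proof also improves the error in the rate from $O(t^{1/3})$ to $O(\log t)$.

## 1. Introduction

Consider
$$u_{tt}=\Delta u+u^3,\qquad x\in\mathbb R^4, \tag{1}$$
with its stationary solution $W(x)=(1+|x|^2/8)^{-1}$. Write $f_{\lambda,y}(x)=\lambda^{-1}f((x-y)/\lambda)$.

**Theorem.** *Let $G\subset O(4)$ be a finite group, and let $z_1,\dots,z_N$, with $N\ge2$, be the distinct points of one $G$-orbit. Set*
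$$c=2\sum_{j\ne k}|z_j-z_k|^{-2},\qquad \xi=(9c/4)^{1/3}.$$
*By symmetry, $c$ does not depend on $k$. There are a $G$-invariant solution $(u,u_t)\in C([0,\infty);\dot H^1\times L^2)$ of (1) and a smooth function $\lambda>0$ such that, as $t\to\infty$,*
$$\log\frac1{\lambda(t)}=\xi t^{2/3}+O(\log t) \tag{2}$$
*and*
$$\Big\|u(t)-\sum_{k=1}^N W_{\lambda(t),z_k}\Big\|_{\dot H^1}+\|u_t(t)\|_{L^2}\lesssim\lambda(t)^{1/4}. \tag{3}$$
*In particular, the left side of (3) tends to zero.*

**Previous results.** Jendrej and Martel [JM] constructed multi-bubble solutions in dimension five. Dimension four is harder because the scaling mode is not in $L^2$. Gu, Jendrej and Zhao [GJZ, Theorem 1.1] proved the theorem above with error $O(t^{1/3})$ in (2) and convergence to zero in (3). They derive the error $O(\log t)$ only formally.

To my knowledge, theirs is the only previous proof. It uses two systems of velocity parameters, two refined approximate solutions, a second-order energy with a specially constructed virial weight, and a two-dimensional topological argument.

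**What is new.** The proof below needs none of these devices and uses no result of [GJZ]. Its external inputs are the standard local Cauchy theory and the spectral properties of a single ground state. The only topological fact used is that an interval is connected. The rigorous error bound in (2) is also new.

**Outline.** We reverse time, release very small bubbles almost at rest, and let them expand. Put $\alpha=\log(1/\lambda)$ and $K=128\pi^2N$. The $L^2$ norm $m$ of $u$ near the points $z_k$ satisfies $m^2\approx K\lambda^2\alpha$. Up to small relative errors, energy conservation and the virial identity give
$$m'^2\le Kc\lambda^2,\qquad mb'\ge\tfrac12(Kc\lambda^2+b^2)\ge\sqrt{Kc}\,\lambda b,$$
where $b$ is an explicit functional of $(u,u_t)$. Thus $(\log m)'\le\sqrt{c/\alpha}\le(\log b)'$. After an initial layer, both $\log m$ and $\log b$ equal $-\alpha+O(\log\alpha)$, so these two inequalities determine the rate. The main step is the choice of $b$ in Section 5.

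**Credit for ideas.** Combining energy conservation with a one-sided inequality for a virial-corrected velocity comes from Jendrej and Lawrie [JL], following Raphaël and Szeftel [RS]. Rodriguez [R] used this method to construct wave maps with a logarithmically divergent scaling mode, obtaining the rate up to constants. It is used in [JZZ] for rigidity in dimension five. The compactness scheme is that of Merle [Me] and Martel [Ma], in the form used by Jendrej [J]. Shooting on the unstable mode follows [CMM]. The use of the center of energy, and of the Pohozaev identity to detect the regular part of a Green function, is classical.

## 2. Standard tools

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and pairing. We set $\vec u=(u,u_t)$, $\mathcal E=\dot H^1\times L^2$ and $\Lambda=1+x\cdot\nabla$. Unless stated otherwise, constants depend only on the points $z_k$. We use the Sobolev inequality $\|f\|_{L^4}\lesssim\|\nabla f\|$ and the Hardy inequality $\|f/|x|\|\le\|\nabla f\|$. Direct computation gives
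$$\int W^3=32\pi^2,\qquad W+\Lambda W=2W^2.$$

**Cauchy theory.** The Strichartz estimate [GV] states that, for an interval $I\ni0$,
$$\sup_I\|\vec v\|_{\mathcal E}+\|v\|_{L^3(I;L^6)}\lesssim\|\vec v(0)\|_{\mathcal E}+\|v_{tt}-\Delta v\|_{L^1(I;L^2)}.$$
Since $\|u^3\|_{L^1L^2}=\|u\|_{L^3L^6}^3$, the contraction principle gives a unique maximal solution of (1) with $\vec u\in C_t\mathcal E$ and $u\in L^3_{\rm loc}L^6$. It depends continuously on the data and inherits their $G$-invariance.

If the free evolution of the data is small in $L^3(I;L^6)$, the solution exists on $I$ and has norm at most $1$ in that space. Free waves with data in a compact set are uniformly small in $L^3L^6$ on short intervals. Hence there is $\delta>0$ with the following property.

**(U)** *For each compact $\mathcal K\subset\mathcal E$ there is $\tau>0$ such that all data within distance $\delta$ of $\mathcal K$ give solutions on $[-\tau,\tau]$ with $L^3L^6$ norm at most $1$.*

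**Conservation laws.** Let
$$e=\tfrac12u_t^2+\tfrac12|\nabla u|^2-\tfrac14u^4,\qquad \mathscr L=\tfrac12u_t^2-\tfrac12|\nabla u|^2+\tfrac14u^4 .$$
In the sense of distributions,
$$\partial_te=\operatorname{div}(u_t\nabla u),\qquad \partial_t(u_t\partial_ju)=\operatorname{div}(\partial_ju\,\nabla u)+\partial_j\mathscr L, \tag{4}$$
$$\partial_t(u_t\Lambda u)=-u_t^2+\operatorname{div}(\Lambda u\,\nabla u+x\mathscr L). \tag{5}$$
For smooth solutions these are direct computations. In general, mollify in $x$. The mollified function solves (1) up to an error tending to zero in $L^1_{\rm loc}L^2$. In particular, the energy $E(\vec u)=\int e$ is conserved.

**One bubble** (see [DM, Proposition 5.5]). The operator $-\Delta-3W^2$ annihilates $\Lambda W$ and $\partial_jW$, and has exactly one negative eigenvalue $-\nu^2$, with $\nu>0$. The corresponding eigenfunction $Y$ is smooth, positive, radial, and orthogonal to $\Lambda W$ and $\partial_jW$. Both $Y$ and $\nabla Y$ decay exponentially. There is $\kappa\in(0,1)$ such that
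$$3\int W^2f^2\le(1-\kappa)\|\nabla f\|^2 \tag{6}$$
for every $f\in\dot H^1$ with $\langle f,Y\rangle=0$, $\langle f,W^2\Lambda W\rangle=0$ and $\langle f,W^2\nabla W\rangle=0$. The last two conditions express $\dot H^1$-orthogonality to $\Lambda W$ and $\partial_jW$.

## 3. The energy near a sum of bubbles

Set
$$K=128\pi^2N,\qquad d=\tfrac14\min_{j\ne k}|z_j-z_k|,\qquad r_k=|x-z_k|,\qquad B_k=\{r_k<d\},$$
and $E_W=E(W,0)=\frac14\int W^4>0$. Let $F\subset\mathbb R^4$ be the subspace fixed by the stabilizer of $z_1$. Choose $\sigma_k\in G$ with $\sigma_kz_1=z_k$.

For small $\lambda>0$ and $y\in F$ with $|y-z_1|\le2\lambda$, put
$$\alpha=\log(1/\lambda),\qquad y_k=\sigma_ky,\qquad W_k=W_{\lambda,y_k},\qquad U=\sum_kW_k.$$
Then $U$ is $G$-invariant, and
$$W_k=\frac{8\lambda}{8\lambda^2+|x-y_k|^2}\asymp\frac{\lambda}{(\lambda+r_k)^2},\qquad|\nabla W_k|\lesssim\frac\lambda{(\lambda+r_k)^3}. \tag{7}$$
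For $j\ne k$ we have
$$\|W_jW_k\|\lesssim\lambda^2\sqrt\alpha,\qquad \Big\|U^3-\sum_iW_i^3\Big\|_{L^{4/3}}\lesssim\lambda^2\sqrt\alpha, \tag{8}$$
$$\int W_k^3W_j=256\pi^2\lambda^2|z_j-z_k|^{-2}+O(\lambda^3). \tag{9}$$
The first bound in (8) follows from (7), and the second follows from the first by Hölder's inequality. For (9), use
$$W_j=8\lambda|z_j-z_k|^{-2}+O(\lambda(\lambda+r_k))\quad\text{on }B_k,$$
together with $\int W_k^3=32\pi^2\lambda$ and $\int(\lambda+r_k)W_k^3\lesssim\lambda^2$. The complement of $B_k$ contributes $O(\lambda^4)$.

For a $G$-invariant $g\in\dot H^1$, let $\tilde g(x)=\lambda g(y+\lambda x)$ and $a=\langle\tilde g,Y\rangle$. Our orthogonality conditions are
$$\langle\tilde g,W^2\Lambda W\rangle=0,\qquad\langle\tilde g,W^2\nabla W\rangle=0. \tag{10}$$

**Lemma 1.** *There is $c_0\in(0,1)$ such that, if $\lambda$ is small, $\|\nabla g\|\le\sqrt\lambda$ and (10) holds, then*
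$$2E(U,0)=2NE_W-Kc\lambda^2+O(\lambda^3),$$
$$2E(U+g,0)\ge2E(U,0)+c_0\|\nabla g\|^2-Ca^2-C\lambda^3.$$

*Proof.* Using $-\Delta W_k=W_k^3$ and (8), we get
$$2E(U,0)=2NE_W-\sum_k\sum_{j\ne k}\int W_k^3W_j+O(\lambda^4\alpha).$$
Now (9) gives the first statement.

Next we claim that, for some $c_1>0$ and all small $\lambda$, every $G$-invariant $g$ satisfying (10) obeys
$$\|\nabla g\|^2-3\int U^2g^2\ge c_1\|\nabla g\|^2-Ca^2. \tag{11}$$
Otherwise there are sequences with $\lambda_n\to0$, $\|\nabla g_n\|=1$ and
$$1-3\int U_n^2g_n^2<1/n-na_n^2.$$
The left side is bounded, so $a_n\to0$. Along a subsequence, $\tilde g_n$ converges weakly in $\dot H^1$ to a function $f$ to which (6) applies. The disjoint balls $B(y_k,d)$ carry equal shares of $\|\nabla g_n\|^2$, so $N\|\nabla f\|^2\le1$. By (8), symmetry, and the weak convergence $\tilde g_n^2\rightharpoonup f^2$ in $L^2$,
$$1\le\lim3\int U_n^2g_n^2=3N\int W^2f^2\le1-\kappa.$$
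This contradiction proves (11).

Finally,
$$2E(U+g,0)-2E(U,0)=-2\Big\langle U^3-\sum_k W_k^3,g\Big\rangle+\|\nabla g\|^2-3\int U^2g^2+O(\|\nabla g\|^3).$$
The second statement follows from (8), (11) and Young's inequality. ∎

## 4. Bubbles released almost at rest

Fix a small $\lambda_*>0$. It will be decreased finitely many times. Let $0<\lambda_0<\lambda_*$ and $s\in[-1,1]$. Implicit constants do not depend on $\lambda_*$, $\lambda_0$ or $s$.

Let $u$ be the $G$-invariant solution with data
$$u(0)=\sum_kW_{\lambda_0,z_k},\qquad u_t(0)=s\gamma\lambda_0^{1/2}\sum_kY_{\lambda_0,z_k},$$
where $\gamma^{-1}=\lambda_0^{-2}\sum_k\langle Y_{\lambda_0,z_k},Y_{\lambda_0,z_1}\rangle\ge\|Y\|^2$. In particular $\|u_t(0)\|\lesssim\lambda_0^{3/2}$.

**Modulation.** Write $u=U+g$, with $C^1$ parameters $(\lambda(t),y(t))$. If $\Phi$ is smooth and $|\Phi|+(1+|x|)|\nabla\Phi|\lesssim W^3$, then differentiating $\langle\tilde g,\Phi\rangle=\langle u-U,\lambda^{-2}\Phi_{\lambda,y}\rangle$ gives
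$$\begin{aligned}\lambda\frac d{dt}\langle\tilde g,\Phi\rangle={}&\langle u_t,\lambda^{-1}\Phi_{\lambda,y}\rangle+\langle\lambda'\Lambda W+y'\cdot\nabla W,\Phi\rangle\\&+O\big((|\lambda'|+|y'|)(\|\nabla g\|+\lambda^2)\big).\end{aligned} \tag{12}$$
The error is linear in $(\lambda',y')$. Its two parts come from differentiating the test function and, by (9), the other bubbles.

Take $\Phi=W^2\Lambda W$ and $\Phi=W^2\nabla W$, and set the left side of (12) equal to zero. By symmetry, the equation for $W^2\nabla W$ takes values in $F$. We obtain a square linear system for $(\lambda',y')\in\mathbb R\times F$. Its matrix is close to a fixed positive diagonal matrix as long as $\lambda<2\lambda_*$, $|y-z_1|<2\lambda$ and $\|\nabla g\|<2\sqrt\lambda$. Its coefficients are continuous in $(s,t)$ and smooth in $(\lambda,y)$.

We define $(\lambda,y)$ as the solution of this ODE starting from $(\lambda_0,z_1)$. It depends continuously on $s$ and satisfies $|\lambda'|+|y'|\lesssim\|u_t\|$. Since $g(0)=0$, the conditions (10) hold for as long as it exists.

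**Bootstrap.** Put
$$p=\langle u_t,\lambda^{-1}Y_{\lambda,y}\rangle,\qquad\theta_\pm=\lambda^{-3/2}(\nu a\pm p),$$
so that $\theta_\pm(0)=\pm s$. Consider the conditions
$$\lambda\le\lambda_*,\quad|\theta_+|\le1,\quad|\theta_-|\le2,\quad\|\nabla g\|\le\sqrt\lambda,\quad|y-z_1|\le\lambda. \tag{B}$$

**Lemma 2.** *At any time at which (B) holds,*
$$\|u_t\|^2+c_0\|\nabla g\|^2\le Kc\lambda^2+C\lambda^3, \tag{13}$$
$$\lambda\ge\lambda_0/2,\qquad|\lambda'|+|y'|\lesssim\lambda, \tag{14}$$
$$\lambda\theta_\pm'=\pm\nu\theta_\pm+O(\sqrt{\lambda\alpha}). \tag{15}$$

*Proof.* By (B), $a^2\lesssim\lambda^3$. Lemma 1 and conservation of energy give
$$\|u_t\|^2+c_0\|\nabla g\|^2+Kc\lambda_0^2-C\lambda_0^3\le Kc\lambda^2+C\lambda^3.$$
This proves (13) and (14). By (8) and (13),
$$u_{tt}=\Delta g+3U^2g+O_{L^{4/3}}(\lambda^2\sqrt\alpha). \tag{16}$$
Formula (12) with $\Phi=Y$ gives $\lambda a'=p+O(\lambda^2)$. Also, (8) gives $\|(U^2-W_1^2)Y_{\lambda,y}\|_{L^{4/3}}\lesssim\lambda^2\sqrt\alpha$. Hence
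$$\lambda p'=\langle u_{tt},Y_{\lambda,y}\rangle+O(\lambda^2)=\nu^2a+O(\lambda^2\sqrt\alpha).$$
These two equations and (14) imply (15). ∎

We record one more consequence of (13). The function $h_k=u-W_k$ satisfies
$$\|\nabla h_k\|_{L^2(B_k)}+\|h_k/r_k\|_{L^2(B_k)}+\|h_k\|_{L^4(B_k)}\lesssim\lambda. \tag{17}$$

## 5. The virial inequality

### The multiplier

Let $\varepsilon=c_0/(8N)$. Fix $\rho\in(0,d)$ and a smooth $\phi:[0,\infty)\to[0,1]$ such that
$$\phi=1\text{ on }[0,\rho],\qquad\phi=0\text{ on }[d,\infty),\qquad|r\phi'(r)|\le\varepsilon.$$
This is possible for small $\rho$, since $\int_0^d dr/r=\infty$. Define
$$\Omega=\bigcup_k\{r_k<\rho\},\qquad\mathcal A=\bigcup_k\{\rho\le r_k\le d\},$$
$$\Lambda_k=1+(x-z_k)\cdot\nabla,\qquad A=\sum_k\phi(r_k)\Lambda_k.$$
Applying (5) around each $z_k$ gives
$$-\frac d{dt}\langle u_t,Au\rangle=\sum_k\int\Big[\phi(r_k)u_t^2+r_k\phi'(r_k)\big(\tfrac12u_t^2+\tfrac14u^4\big)\Big]-P(u), \tag{18}$$
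where
$$P(v)=-\sum_k\int\phi'(r_k)\Big(\partial_{r_k}v\,\Lambda_kv-\tfrac12r_k|\nabla v|^2\Big).$$
This is a continuous quadratic form on $H^1(\mathcal A)$. By Hardy's inequality,
$$|P(g)|\le2N\varepsilon\|\nabla g\|^2=\tfrac14c_0\|\nabla g\|^2. \tag{19}$$

Now put
$$\Gamma=\sum_k8r_k^{-2},\qquad S=\Gamma+A\Gamma.$$
Then $-\Delta\Gamma=32\pi^2\sum_k\delta_{z_k}$, and $U=\lambda\Gamma+O(\lambda^2)$ in $C^1(\mathcal A)$.

On $B_k$ write $\Gamma=8r_k^{-2}+H_k$. The function $H_k$ is harmonic, and $H_k(z_k)=4c$. Since $\Lambda_kr_k^{-2}=-r_k^{-2}$, we have $S=H_k+\Lambda_kH_k$ for $r_k<\rho$, and this is again harmonic. Outside the balls $B_k$ we have $S=\Gamma$. Thus $S$ is smooth on $\mathbb R^4$, $\Delta S$ is supported in $\mathcal A$, and $S(z_k)=8c$.

The identity $\Delta v\,\Lambda v=\operatorname{div}(\Lambda v\,\nabla v-\frac12x|\nabla v|^2)$ shows that $P(v)=\langle\Delta v,Av\rangle$ for test functions $v$. If $v$ is supported away from the points $z_k$, polarization gives
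$$2P(v,\Gamma)=\langle\Delta v,A\Gamma\rangle+\langle\Delta\Gamma,Av\rangle=\langle v,\Delta S\rangle.$$
The first and last expressions depend only on $v|_{\mathcal A}$, so by density they agree for all $v\in H^1(\mathcal A)$. In particular,
$$2P(\Gamma)=\langle\Gamma,\Delta S\rangle=-32\pi^2\sum_kS(z_k)=-2Kc.$$
Under (B), we therefore have
$$P(u)=-Kc\lambda^2+\lambda\langle g,\Delta S\rangle+P(g)+O(\lambda^3). \tag{20}$$
The term linear in $g$ could be as large as the main term. We cancel it by adding a multiple of $S$ to the multiplier.

### The functionals

For the rest of this section, assume (B). Define
$$m=\|u\|_{L^2(\Omega)},\qquad\ell=\log\frac1m,\qquad\mu=\frac m{\sqrt{K\ell}},\qquad\eta=\sqrt{\frac{\log\alpha}\alpha}.$$
By (7), $\int_{r_k<\rho}W_k^2=128\pi^2\lambda^2(\alpha+O(1))$ and $\|r_kW_k\|_{L^2(B_k)}\lesssim\lambda$. Together with (17), this gives
$$m^2=K\lambda^2(\alpha+O(1)),\qquad\ell=\alpha+O(\log\alpha),\qquad\mu=\lambda(1+O(\eta^2)). \tag{21}$$
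Since $mm'=\int_\Omega uu_t$, the Cauchy–Schwarz inequality and (13) give
$$|m'|\le\|u_t\|\le(1+C\lambda)\sqrt{Kc}\,\lambda,\qquad|\ell'|\lesssim\alpha^{-1/2},\qquad|\mu'|\lesssim\lambda\alpha^{-1/2}. \tag{22}$$
So $\mu$ is a substitute for $\lambda$ whose derivative obeys a better bound than (14).

Fix $\chi\in C_c^\infty(\mathbb R^4)$ equal to $1$ on the unit ball, and let $S_\ell=\chi(\cdot/\ell)S$. For small $\lambda_*$ we have $S_\ell=S$ on every $B_k$. The decay of $S$, (7) and (22) give
$$\begin{gathered}\|S_\ell\|\lesssim\sqrt{\log\alpha},\qquad\|\nabla(S-S_\ell)\|\lesssim\alpha^{-1},\\ \|US_\ell\|\lesssim\lambda\sqrt\alpha,\qquad\|\partial_t(\mu S_\ell)\|\lesssim\eta\lambda.\end{gathered} \tag{23}$$
Finally, define the $C^1$ function
$$b=\frac1m\langle u_t,\ \mu S_\ell-Au\rangle.$$

**Lemma 3.** *At any time at which (B) holds, $|b|\lesssim\|u_t\|$ and*
$$mb'\ge\tfrac12(1-C\eta^2)(Kc\lambda^2+b^2). \tag{24}$$

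*Proof.* Decompose $u_t=(m'/m)\mathbf 1_\Omega u+w$. The two terms are orthogonal, so $\|u_t\|^2=m'^2+\|w\|^2$. Set
$$D=\|w\|^2+c_0\|\nabla g\|^2,\qquad R=\eta\lambda\|w\|+\eta^2\lambda^2.$$
Then (13) reads
$$m'^2+D\le Kc\lambda^2+C\lambda^3. \tag{25}$$

*Step 1: $b$ is close to $m'$.* Let $Q=\mu S_\ell-Au-\mathbf 1_\Omega u$, so that $m(b-m')=\langle u_t,Q\rangle$. The identity $W+\Lambda W=2W^2$ gives
$$(1+\Lambda_k)W_k=2\lambda W_k^2+(y_k-z_k)\cdot\nabla W_k.$$
Hence, for $r_k<\rho$,
$$|Q|\lesssim\lambda+\frac{\lambda^2}{(\lambda+r_k)^3}+r_k\Big(\frac{|h_k|}{r_k}+|\nabla h_k|\Big).$$
By (7), (17) and $\|r_kW_k\|_{L^2(B_k)}\lesssim\lambda$, it follows that $\|Q\|_{L^2(\Omega)}\lesssim\lambda$ and $\int_\Omega|uQ|\lesssim\lambda^2$. Since $\|Au\|_{L^2(\mathcal A)}\lesssim\lambda$, (23) also gives $\|Q\|\lesssim\lambda\sqrt{\log\alpha}$. Therefore
$$|b-m'|\le\frac{\|w\|\|Q\|}m+\frac{|m'|}{m^2}\int_\Omega|uQ|\lesssim\eta\|w\|+\frac{|m'|}\alpha.$$
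This proves $|b|\lesssim\|u_t\|$, and also
$$bm'=m'^2+O(R),\qquad b^2=m'^2+O(R). \tag{26}$$

*Step 2: differentiation.* We have $\int_\Omega u_t^2\ge m'^2$ and $\int_{\mathcal A}u^4\lesssim\lambda^4$. Moreover $u_t=w$ on $\mathcal A$. Thus (18), (19) and (20) give
$$-\frac d{dt}\langle u_t,Au\rangle\ge m'^2+Kc\lambda^2-\lambda\langle g,\Delta S\rangle-\tfrac14D-C\lambda^3. \tag{27}$$

By (23), $|\langle U^2g,S_\ell\rangle|\le\|US_\ell\|\|U\|_{L^4}\|g\|_{L^4}\lesssim\lambda^2\sqrt\alpha$. Hence (16), (21) and (23) give
$$\mu\langle u_{tt},S_\ell\rangle=\mu\langle g,\Delta S\rangle+O(\lambda^2/\alpha)=\lambda\langle g,\Delta S\rangle+O(\eta^2\lambda^2). \tag{28}$$

On $\Omega$ we have $\partial_t(\mu S_\ell)=\mu'S$, and $\int_\Omega|u|\lesssim\lambda$. By (22) and (23),
$$|\langle u_t,\partial_t(\mu S_\ell)\rangle|\lesssim\eta\lambda\|w\|+\frac{|m'|}m|\mu'|\lambda\lesssim R. \tag{29}$$

*Step 3: conclusion.* When we combine (27), (28) and (29), the terms linear in $g$ cancel. Since $mb'=(mb)'-bm'$, (26) gives
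$$mb'\ge Kc\lambda^2-\tfrac14D-CR.$$
By (25) and (26), $\frac12Kc\lambda^2\ge\frac12b^2+\frac12D-CR$. Therefore
$$mb'\ge\tfrac12(Kc\lambda^2+b^2)+\tfrac14D-CR.$$
Young's inequality gives $CR\le\frac14\|w\|^2+C'\eta^2\lambda^2$, and (24) follows. ∎

## 6. Expansion from $\lambda_0$ to $\lambda_*$

**Proposition 4.** *If $\lambda_*$ is small enough, then for every $\lambda_0\in(0,\lambda_*)$ there are $s\in[-1,1]$ and $T<\infty$ such that $\lambda(T)=\lambda_*$, (B) holds on $[0,T]$, and*
$$|y-z_1|\lesssim\lambda^{5/4}\quad\text{on }[0,T]. \tag{30}$$
*Moreover, if $\lambda\ge\sqrt{\lambda_0}$ on $[t,T]$, then*
$$\Big|\tfrac23\alpha(t)^{3/2}-\sqrt c\,(T-t)\Big|\le C_*\sqrt{\alpha(t)}\log\alpha(t), \tag{31}$$
*where $C_*$ may depend on $\lambda_*$ but not on $\lambda_0$.*

*Proof.* For each $s$, let $T=T(s)$ be the supremum of the times $\tau\ge0$ such that $u$, $\lambda$ and $y$ exist on $[0,\tau)$ and all inequalities in (B) are strict there. Thus $T(\pm1)=0$.

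*Step 1: $T$ is finite.* By (21), (22) and (24),
$$b'\gtrsim\lambda\alpha^{-1/2}\gtrsim|\mu'|. \tag{32}$$
Since $\lambda\ge\lambda_0/2$ and $|b|\lesssim\lambda_*$, this forces $T<\infty$.

By (13), $\vec u$ stays within $C\lambda_*\le\delta$ of the compact set of pairs $(U,0)$ with $\lambda_0/2\le\lambda\le\lambda_*$ and $|y-z_1|\le\lambda$. By (U), the solution extends beyond $T$. So do the parameters, because (B) and (14) keep them inside the domain of their ODE. Hence (B) holds on $[0,T]$, and at least one of its inequalities is an equality at $T$.

*Step 2: an increasing substitute for $\lambda$.* Let $\beta=b+\lambda_0$. Since $|b(0)|\lesssim\lambda_0^{3/2}$, we have $\beta(0)\gtrsim\mu(0)$. Integrating (32) gives $\beta\gtrsim\mu$. On the other hand, $|b|\lesssim\lambda$ and $\lambda_0\le2\lambda$. Thus
$$\beta\asymp\lambda,\qquad\beta'\gtrsim\lambda\alpha^{-1/2}\gtrsim\beta^{5/4}. \tag{33}$$

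*Step 3: the centers.* Let $\psi=\phi(r_1)(x-z_1)$, and let $X=\int\psi e$ be the local center of energy. If $e_1$ is the energy density of $(W_1,0)$, then
$$|e-e_1|\lesssim u_t^2+|\nabla h_1|^2+h_1^4+|\nabla W_1||\nabla h_1|+W_1^3|h_1|.$$
We have $|\psi|\le r_1$. By (7), $\|r_1\nabla W_1\|_{L^2(B_1)}\lesssim\lambda\sqrt\alpha$ and $\|r_1W_1^3\|_{L^{4/3}}\lesssim\lambda$. So (13) and (17) give $X=\int\psi e_1+O(\lambda^2\sqrt\alpha)$. The density $e_1$ is radial about $y$, and $\int_{r_1>\rho}r_1|e_1|\lesssim\lambda^2$. Therefore
$$X=E_W(y-z_1)+O(\lambda^2\sqrt\alpha). \tag{34}$$

By (4),
$$X'=-\sum_j\int u_t\,\partial_ju\,\partial_j\psi,\qquad X''=\sum_{i,j}\int(\partial_iu\,\partial_ju+\delta_{ij}\mathscr L)\,\partial_i\partial_j\psi.$$
In particular, $|X(0)|+|X'(0)|\lesssim\lambda_0^{3/2}$. The second derivatives of $\psi$ are supported in $\mathcal A$, so $|X''|\lesssim\lambda^2$.

By (33), $|X''|\lesssim(\beta^{3/2})'$. Integrating gives $|X'|\lesssim\beta^{3/2}\lesssim(\beta^{5/4})'$, and integrating again gives $|X|\lesssim\beta^{5/4}$. With (34), this proves (30) for every $s$.

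*Step 4: choice of $s$.* By (13) and (30), the last two inequalities in (B) are strict at $T$. If $|\theta_-(T)|=2$, then $T>0$ and (15) gives $(\theta_-^2)'(T)<0$. This is impossible because $|\theta_-|<2$ before $T$. Hence $\lambda(T)=\lambda_*$ or $|\theta_+(T)|=1$.

Suppose that $\lambda(T(s))<\lambda_*$ for every $s$. Then $|\theta_+|\le1$ is the only inequality saturated at $T(s)$. By (15), $(\theta_+^2)'>0$ there, so the crossing is transversal. Continuous dependence on $s$ shows that
$$s\longmapsto\theta_+(T(s))\in\{-1,1\}$$
is locally constant on $[-1,1]$. But it equals $\pm1$ at $s=\pm1$, a contradiction. Fix $s$ with $\lambda(T)=\lambda_*$.

*Step 5: the rate.* Suppose that $\lambda\ge\sqrt{\lambda_0}$ on $[t,T]$. Then (33) gives $b\asymp\lambda$ there, so $q=\log(1/b)$ satisfies $q=\alpha+O(1)$. By (21), (22), (24) and the inequality $\frac12(Kc\lambda^2+b^2)\ge\sqrt{Kc}\,\lambda b$,
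$$-\ell'\le(1+C\eta^2)\sqrt{c/\alpha},\qquad-q'\ge(1-C\eta^2)\sqrt{c/\alpha}.$$
Let $f_\pm(x)=\frac23x^{3/2}\pm C_1\sqrt x\log x$, so that
$$f_\pm'(x)=\sqrt x\,\Big(1\pm C_1\frac{2+\log x}{2x}\Big).$$
Both $\ell$ and $q$ equal $\alpha(1+O(\eta^2))$. Choosing $C_1$ large and then $\lambda_*$ small, we obtain
$$-\frac d{dt}f_-(\ell)\le\sqrt c\le-\frac d{dt}f_+(q).$$
Integrate over $[t,T]$. Both $f_-(\ell)$ and $f_+(q)$ equal $\frac23\alpha^{3/2}+O(\sqrt\alpha\log\alpha)$, and $\alpha(T)=\log(1/\lambda_*)$. This proves (31). ∎

## 7. Proof of the theorem

Fix a sufficiently small $\lambda_*$. For large $n$, apply Proposition 4 with $\lambda_0=1/n$, and call the final time $T_n$. Reverse time by $t\mapsto T_n-t$. This gives $G$-invariant solutions $u_n$ on $[0,T_n]$, with scales $\lambda_n\le\lambda_*$ and $\lambda_n(0)=\lambda_*$.

By (14), the functions $\log\lambda_n$ are uniformly Lipschitz. Since $\lambda_n(T_n)=1/n$, we have $T_n\to\infty$. Along a subsequence, $\lambda_n$ converges locally uniformly to a continuous function $\lambda>0$ on $[0,\infty)$.

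For fixed $t$ and large $n$, we have $\lambda_n\ge\lambda_*e^{-Ct}\ge n^{-1/2}$ on $[0,t]$. So (31) passes to the limit. With $\alpha=\log(1/\lambda)$, it gives
$$\tfrac23\alpha(t)^{3/2}=\sqrt c\,t+O\big(\sqrt{\alpha(t)}\log\alpha(t)\big).$$
Hence $\alpha\to\infty$ and $\xi t^{2/3}=\alpha+O(\log\alpha)$. This proves (2).

Since $\|W_{\lambda,y}-W_{\lambda,z}\|_{\dot H^1}\lesssim|y-z|/\lambda$, estimates (13) and (30) give
$$\Big\|\vec u_n(t)-\Big(\sum_kW_{\lambda_n(t),z_k},0\Big)\Big\|_{\mathcal E}\le C\lambda_n(t)^{1/4}\le\delta. \tag{35}$$
On each bounded time interval, the profiles in (35) lie in a fixed compact set. By (U), $u_n$ is bounded in $L^3L^6$ on that interval.

Pass to a subsequence such that $\vec u_n(0)$ converges weakly in $\mathcal E$. By the Rellich and Arzelà–Ascoli theorems, we may also assume that $u_n\to u$ in $C([0,\tau];L^3_{\rm loc})$ for every $\tau$. The limit is $G$-invariant and belongs to $L^3_{\rm loc}L^6$. Moreover, $u_n^3\to u^3$ locally in $L^1_{t,x}$.

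Test Duhamel's formula for $u_n$ against functions in $C_c^\infty(\mathbb R^4)$, a class preserved by the free wave flow. Passing to the limit shows that $u$ satisfies Duhamel's formula and that $\vec u_n(t)\rightharpoonup\vec u(t)$ for every $t$. Since $u^3\in L^1_{\rm loc}L^2$, the function $u$ is a solution of (1) with $\vec u\in C([0,\infty);\mathcal E)$. Weak lower semicontinuity in (35) gives (3).

Finally, use a partition of unity to choose a smooth $\bar\lambda>0$ with $|\log(\bar\lambda/\lambda)|\le\lambda$. Since
$$\|W_{\bar\lambda,z}-W_{\lambda,z}\|_{\dot H^1}\lesssim|\log(\bar\lambda/\lambda)|,$$
replacing $\lambda$ by $\bar\lambda$ preserves (2) and (3). ∎

## References

[CMM] R. Côte, Y. Martel, F. Merle, *Construction of multi-soliton solutions for the $L^2$-supercritical gKdV and NLS equations*, Rev. Mat. Iberoam. 27 (2011), 273–302.

[DM] T. Duyckaerts, F. Merle, *Dynamics of threshold solutions for energy-critical wave equation*, Int. Math. Res. Pap. IMRP (2008); arXiv:0710.5934.

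[GJZ] J. Gu, J. Jendrej, L. Zhao, *Construction of multi-bubble solutions for the energy-critical wave equation in dimension four*, arXiv:2606.04449.

[GV] J. Ginibre, G. Velo, *Generalized Strichartz inequalities for the wave equation*, J. Funct. Anal. 133 (1995), 50–68.

[J] J. Jendrej, *Construction of two-bubble solutions for energy-critical wave equations*, Amer. J. Math. 141 (2019), 55–118.

[JL] J. Jendrej, A. Lawrie, *Two-bubble dynamics for threshold solutions to the wave maps equation*, Invent. Math. 213 (2018); arXiv:1706.00089.

[JM] J. Jendrej, Y. Martel, *Construction of multi-bubble solutions for the energy-critical wave equation in dimension 5*, J. Math. Pures Appl. 139 (2020), 317–355.

[JZZ] J. Jendrej, C. Zhang, L. Zhao, *Rigidity of the multi-bubble solutions to the energy critical wave equation in dimension five*, arXiv:2605.27994.

[Ma] Y. Martel, *Asymptotic $N$-soliton-like solutions of the subcritical and critical generalized Korteweg–de Vries equations*, Amer. J. Math. 127 (2005), 1103–1140.

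[Me] F. Merle, *Construction of solutions with exactly $k$ blow-up points for the Schrödinger equation with critical nonlinearity*, Comm. Math. Phys. 129 (1990), 223–240.

[R] C. Rodriguez, *Threshold dynamics for corotational wave maps*, Anal. PDE 14 (2021); arXiv:1809.01745.

[RS] P. Raphaël, J. Szeftel, *Existence and uniqueness of minimal blow-up solutions to an inhomogeneous mass critical NLS*, J. Amer. Math. Soc. 24 (2011), 471–546.
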